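# Degenerate triads and the off-shell orbits of BF theory in three dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Three-dimensional gravity is BV-equivalent to the part of BF theory in which the triad is invertible. We prove that, on a closed manifold, this part meets every gauge orbit of BF theory outside a set of infinite codimension. For these orbits we also determine the homotopy type of the space of gauges in which the triad is invertible. Both facts come from a description of orbit closures that holds for every connected structure group. Under gauge transformations and diffeomorphisms of a closed oriented 3-manifold, the orbit of a connection with full holonomy is $C^\alpha$-dense for $\alpha\le 1/2$, and for $1/2<\alpha<1$ its closure is exactly its Chern–Simons level set.

## Introduction

In three dimensions the triad and the spin connection combine into a single connection, and the action of General Relativity becomes that of a BF, or Chern–Simons, theory [Wit88]. Cattaneo, Schiavina and Selliah [CSS] promoted this to an off-shell isomorphism of BV theories, later extended to boundaries and corners in [CaS]. Their map uses the inverse of the triad. It therefore identifies gravity with an open subset of the space of BF fields, and finite gauge transformations do not preserve this subset.

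A global comparison has to decide which gauge orbits meet the subset, and in how many pieces. On shell the two theories differ. There are flat connections without a metric interpretation [Wit07], and there are orbits that become disconnected when degenerate triads are removed [Mat]. This is the usual reason for distinguishing the two quantum theories (see [Yam] for a recent account). A functional integral, however, runs over all configurations, and we know of no earlier answer off shell.

In this paper we show that the generic off-shell answer is the opposite one. Every configuration with full holonomy is gauge equivalent to one with invertible triad, and the space of such gauges satisfies an h-principle (Theorem 19). It suffices that the curvature generate the Lie algebra in one arbitrarily small ball.

This rests on two results about connections with any connected structure group. In every dimension $n\geq3$ and for $\alpha<1/2$, the orbit of a connection under bundle automorphisms is $C^\alpha$-dense if and only if its holonomy is full (Theorem 9). In dimension three we find the closure of such an orbit for every $\alpha<1$: the Chern–Simons functional appears as an obstruction exactly above $1/2$, and there is no other (Theorem 16). Hence a $C^\alpha$-continuous functional with the symmetries of both gravity and BF theory is a function of the Palatini action and of Witten's exotic action (Theorem 17). Neither locality nor differentiability is assumed.

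The closest earlier results are of two kinds. For divergence-free vector fields, an abelian analogue of our setting, helicity is the only invariant with a sufficiently regular derivative [Kud, EPT], while other $C^1$-continuous invariants exist [CCT]; see [AK] for background. On the flexible side, Gromov's h-principle for maps transverse to a bracket-generating distribution [Gro] is proved in [PS, Bho]. An invertible triad is also a transversality condition, but for a *section*, and for a distribution that may be integrable outside a small ball. Our use of fast oscillations goes back to Nash [Nas] and to convex integration [Gro]. The arguments with disjoint supports in Section 3 are in the spirit of Mather–Thurston theory [Thu].

## 1. Preliminaries

In this section we fix the notation for connections, recall how gravity sits inside BF theory, and collect the elementary operations used later.

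### 1.1. Connections and holonomy

Let $M$ be a closed connected manifold of dimension $n\ge3$, let $G$ be a connected Lie group of dimension $\ell>0$, and let $P\to M$ be a principal $G$-bundle. We denote by $\mathcal G$ the gauge group. The group $\mathrm{Aut}_0(P)$ consists of the automorphisms of $P$ that are isotopic to the identity; they may move the base. All connections are smooth.

Given $0\le\alpha<1$, we write $A\to A'$ if $A'$ lies in the $C^\alpha$-closure of the $\mathrm{Aut}_0(P)$-orbit of $A$. We write $A\leftrightarrow A'$ if also $A'\to A$. Automorphisms act by homeomorphisms, so the relation $\to$ is transitive.

By the Ambrose–Singer theorem [AS], the holonomy algebra at a point is spanned by the values of the curvature, parallel transported to that point along arbitrary paths.

**Definition 1.** A connection is *full* if its holonomy algebra is $\mathfrak g$, so that its holonomy group is $G$. It is *full off* a closed coordinate box $Q$ if its restriction to $M\setminus Q$ is full.

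The connections that are not full form a closed set of infinite codimension, in the following sense.

**Lemma 2.** (a) *On any connected manifold, fullness is a $C^0$-open condition.*

(b) *Let $(A_y)_{y\in Y}$ be a smooth finite-dimensional family of connections. In any chart there are arbitrarily $C^\infty$-small compactly supported forms $\gamma=\zeta\,dx^1$ such that every $A_y+\gamma$ is full on that chart.*

*Proof.* (a) Choose $\ell$ transported curvature values that form a basis. For each, take the lasso that follows the corresponding path and goes around a coordinate rectangle of sides $s_a$ and $\delta$. For small fixed $\delta$, the product of the holonomies is a local diffeomorphism $(s_1,\dots,s_\ell)\mapsto G$ at $0$. A $C^0$-close connection gives a uniformly close map, whose image has nonempty interior by degree theory. Its restricted holonomy group thus has dimension $\ell$.

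(b) Near the origin put $\zeta=\sum_{a=1}^Nc_a(x^n)^a/a!$, with $c\in\mathfrak g^N$, and multiply by a fixed cutoff. Let $T_y(c)\in\mathfrak g^N$ be the tuple $(\nabla_n^{a-1}F_{n1}(0))_a$ of $A_y+\gamma$. Its $a$-th entry is $c_a$ plus an affine function of $c_1,\dots,c_{a-1}$, so $T_y$ is an affine bijection. The set $Z$ of tuples that do not span $\mathfrak g$ has codimension $N-\ell+1$. If this exceeds $\dim Y$, then $\bigcup_yT_y^{-1}(Z)$ has measure zero. Covariant derivatives of the curvature lie in the holonomy algebra, so almost every $c$ works. ∎

### 1.2. The Chern–Simons functional

Suppose that $M$ is oriented and $n=3$. Let $\mathfrak k=(S^2\mathfrak g)_G$ be the space of coinvariants, and let $\langle\,,\rangle\colon\mathfrak g\times\mathfrak g\to\mathfrak k$ be the universal invariant symmetric form. With respect to a reference connection $A_0$, set
$$\mathrm{cs}(A_0+\beta)=\int_M2\langle\beta,F_{A_0}\rangle+\langle\beta,d_{A_0}\beta\rangle+\tfrac13\langle\beta,[\beta,\beta]\rangle\ \in\mathfrak k .$$
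Its variation is $2\int\langle\delta A,F_A\rangle$. This vanishes for $\delta A=\iota_\xi F_A+d_Af$, so $\mathrm{cs}$ is $\mathrm{Aut}_0(P)$-invariant. For $\alpha>1/2$ it is $C^\alpha$-continuous, because $C^\alpha\subset H^{1/2}$.

### 1.3. Triadic gravity and BF theory

Let $W$ be three-dimensional Minkowski space and $H=SO_0(2,1)$. The Euclidean case $H=SO(3)$ is treated in the same way. Let $P_H$ be an $H$-bundle over a closed oriented connected 3-manifold, and assume that the associated bundle $\mathcal W$ is isomorphic to $TM$.

A BF configuration consists of a connection $\omega$ on $P_H$ and an arbitrary $e\in\Omega^1(M,\mathcal W)$. The action is
$$S(e,\omega)=\int_M\mathrm{Tr}\Big[e\wedge F_\omega+\frac\Lambda3e^3\Big].$$
The configuration is *nondegenerate* if $e$ belongs to the space $\mathcal T$ of isomorphisms $TM\to\mathcal W$. The nondegenerate configurations are the fields of gravity.

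Put $\mathfrak g=\bigwedge^2W\oplus W$ with $[v,w]=2\Lambda\,v\wedge w$. Let $G\supset H$ be the connected isometry group of the corresponding model space. Then BF configurations are the connections $A=\omega+e$ on $P=P_H\times_HG$, and the gauge group of BF theory is $\mathcal G$. Here $\dim\mathfrak k=2$. Up to constants, the two components of $\mathrm{cs}$ are $S$ and the exotic action of [Wit88].

**Remark 3.** The geometric symmetries of gravity are the automorphisms of $P_H$, and these preserve nondegeneracy. Infinitesimally they differ from gauge transformations by the term $\iota_\xi F_A$. This term vanishes on shell, and the symplectomorphism of [CSS] absorbs it. Our results describe what it generates off shell.

### 1.4. Slides and fast variables

We return to general $n$ and $G$. Here and in Section 2, everything may depend smoothly on a parameter $k$ in an open ball $K$, possibly a point. Compact support then refers to $M\times K$, and norms are uniform in $k$. Automorphisms, and the isotopies joining them to the identity, are trivial for $k$ outside a compact set.

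Work in a chart $\mathbb R^n$ with a trivialisation of $P$, so that $A=\sum A_jdx^j$. For any one $j$, parallel transport along the $x^j$-lines gives a trivialisation with $A_j=0$.

A *slide* in the direction $j$ is a map $\psi(x)=x+s(x)\partial_j$, where $s$ is compactly supported and $1+\partial_js\ge0$. For $0\leq\lambda<1$ the maps $\psi^\lambda=x+\lambda s\,\partial_j$ are diffeomorphisms, and the trivialisation lifts them to $\mathrm{Aut}_0(P)$. Letting $\lambda$ tend to $1$ gives $A\to\psi^*A$.

Let $r$ tend to $0$, possibly along a sequence, and declare some coordinates to be *fast*. We write $u_r=O(r^\nu)$ if the $u_r$ are supported in a fixed compact set and each partial derivative involving $m\geq0$ fast differentiations is bounded by a constant times $r^{\nu-m}$. By interpolation,
$$\|u_r\|_{C^\alpha}\le Cr^{\nu-\alpha}.$$
Let $\psi$ be a slide with $s=O(r^\nu)$, $\nu>0$. For a fixed smooth $u$ we have $u\circ\psi=u+s\,\partial_ju+O(r^{2\nu})$. If $x^j$ is not fast, composition with $\psi$ preserves all the classes $O(r^{\nu'})$.

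Put $J=(\frac13,\frac23)$. Fix a smooth 1-periodic function $\sigma$ that vanishes near $\mathbb Z$, with $\sigma'\ge-1$ everywhere and $\sigma'=-1$ on $J$. A *staircase* in a coordinate $t$ is a slide in the direction $t$ such that $s=r\sigma(t/r)\rho$ for $t$ between two multiples of $r$, and $s=0$ elsewhere. Here $\rho$ is a fixed cutoff in the other variables. We can support it in a given open box and have $s=r\sigma(t/r)$ near a given compact subset. There, $\psi^*dt=0$ on the *gaps* $\{t/r\in J+\mathbb Z\}$.

**Lemma 4.** *In* (a) *and* (b) *let $t$ be fast; in* (c) *let all coordinates be fast.*

(a) *Let $u(\tau,x)$ be smooth, compactly supported in $x$ and 1-periodic in $\tau$, with mean $\bar u(x)$. For $0<\nu\le1$, a connection $A+u(t/r,x)\,dt+O(r^\nu)$ is gauge equivalent to $A+\bar u\,dt+O(r^\nu)$.*

(b) *If $\psi$ is a staircase and $\beta_r=O(1)$, then $\psi^*A+\beta_r$ is gauge equivalent to $A+\beta_r+O(r)$.*

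(c) *If $A(0)=0$, $\psi$ is a fixed composition of slides and $\psi_r(x)=r\psi(x/r)$, then $\psi_r^*A=A+O(r)$.*

*Proof.* If $f=O(r)$, the gauge transformation $\exp f$ adds $df+O(r)$ to any connection $A+O(1)$. For (a) take $f=-r\int_0^{t/r}(u-\bar u)\,d\tau$. For (b), note that $\psi^*A=A+A_t\,ds+O(r)$ and take $f=-sA_t$. Part (c) follows from the chain rule, since $|A|\le Cr$ on the support of $\psi_r$. ∎

## 2. Dense orbits

In this section $\alpha<1/2$, and $\mathcal O$ denotes the closure of an orbit. We first show that multiples of the curvature can be added to a connection without leaving $\mathcal O$. We then show that this property survives parallel transport.

### 2.1. Free directions

The basic mechanism turns a small oscillation into a change of order one.

**Lemma 5.** *Let $t=x^i$ be the only fast coordinate, and let $j\ne i$. Let $\chi$ be a nonconstant smooth 1-periodic function and $w$ a compactly supported $\mathfrak g$-valued one-form. Suppose that $\mathcal O$ contains connections*
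$$A_r=A+r^{1/2}\chi(t/r)\,w+O(r).$$
*Then $A+b\,w_j\,dx^i\in\mathcal O$ for every compactly supported function $b$.*

*Proof.* The statement does not depend on the trivialisation, so assume $A_j=0$. Choose a periodic $\theta$ with $\int_0^1\chi\theta'=1$, and let $\psi$ be the slide in the direction $j$ with $s=r^{1/2}\theta(t/r)\,b$. Then
$$(A_r)_j\circ\psi=r^{1/2}\chi(t/r)\,w_j+O(r),\qquad ds=r^{-1/2}\theta'(t/r)\,b\,dt+O(r^{1/2}).$$
Therefore $\psi^*A_r=A+(\chi\theta')(t/r)\,b\,w_j\,dt+O(r^{1/2})$. By Lemma 4(a) this is gauge equivalent to $A+b\,w_j\,dt+O(r^{1/2})$. The remainder tends to zero because $\alpha<1/2$. ∎

**Definition 6.** A smooth function $V\colon\mathbb R^n\times K\to\mathfrak g$ is *free for $A$* on an open set $U$ if $A+bV\,dx^j\in\mathcal O$ for all $j$ and all $b\in C_c^\infty(U)$.

**Lemma 7.** (a) *It is enough to check Definition 6 for one value of $j$.*

(b) *If $A\in\mathcal O$, every curvature component $F_{lj}$ is free for $A$ everywhere.*

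(c) *Let $V$ be free for $A$ on $U$. Let $\psi$ be a slide and $U'$ an open set with $\psi^\lambda(U')\subset U$ for all $\lambda$. Then $V\circ\psi$ is free for $\psi^*A$ on $U'$.*

*Proof.* (a) For $c\in C_c^\infty(U)$ and $i\neq j$ we have $A+r^{1/2}\chi(x^i/r)\,cV\,dx^j\in\mathcal O$. Apply Lemma 5.

(b) Since $n\ge3$, there is an index $i\ne l,j$. Assume $A_l=0$, and slide in the direction $l$ with $s=r^{1/2}\chi(x^i/r)\,c$, where $c$ has compact support. The result is $A+r^{1/2}\chi(x^i/r)\,c\,\partial_lA+O(r)$, and $\partial_lA_j=F_{lj}$. Apply Lemma 5 and (a).

(c) Take $l$ different from the direction of $\psi$, and $b\in C_c^\infty(U')$. Pull back $A+(b\circ(\psi^\lambda)^{-1})V\,dx^l\in\mathcal O$ by $\psi^\lambda$, let $\lambda$ tend to $1$, and use (a). ∎

**Lemma 8.** *Suppose that $A_n=0$, and let $\pi$ be the map that replaces $x^n$ by a constant $z_0$. If $V$ is free for $A$ everywhere, so is $V\circ\pi$.*

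*Proof.* By a product set we mean a relatively compact open set $I_1\times\dots\times I_n\times K_0$, where $I_n$ is an interval containing $z_0$. The other factors may be disconnected. We prove the following by induction on $m$; the case $m=n-1$ gives the lemma.

$(*_m)$ *If $V$ is free for $A$ on a product set $U$, and $A_l=0$ on $U$ for all $l>m$, then $V\circ\pi$ is free for $A$ on $U$.*

It suffices to prove the conclusion on each product set $U'$ whose closure lies in $U$.

Let $m=0$, so that $A=0$ on $U$. Choose a smooth nondecreasing function $h$ that equals $z_0$ on $I_n'$ and is the identity outside a compact subset of $I_n$. With a suitable cutoff $\rho$ in the other variables, $s=\rho\,(h(x^n)-x^n)$ defines a slide $\psi$ supported in $U$ and equal to $\pi$ on $U'$. As $\psi^*A=A$, Lemma 7(c) gives the claim.

Let $1\le m\le n-1$, and let $\psi$ be a staircase in $t=x^m$ with $s=r\sigma(t/r)$ on $U$. For small $r$, Lemma 7(c) shows that $V\circ\psi$ is free for $\psi^*A$ on $U'$. The intersection $U_r$ of $U'$ with the gaps is a product set, and $(\psi^*A)_l=0$ on it for all $l\ge m$. By $(*_{m-1})$, the function $V\circ\psi\circ\pi$ is free for $\psi^*A$ on $U_r$.

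Take $c\in C_c^\infty(U')$ and a nonzero periodic $\chi$ supported in $J+\mathbb Z$. Then
$$\psi^*A+r^{1/2}\chi(t/r)\,c\,(V\circ\psi\circ\pi)\,dx^n\in\mathcal O .$$
By Lemma 4(b) this is gauge equivalent to $A+r^{1/2}\chi(t/r)\,c\,(V\circ\pi)\,dx^n+O(r)$. Lemmas 5 and 7(a) complete the induction. ∎

### 2.2. The density theorem

**Theorem 9.** *Let $n\geq3$ and $\alpha<1/2$. Let $A$ be a family of full connections over $K$, and let $\beta$ be a compactly supported family of $\mathrm{ad}P$-valued one-forms. Then $A\to A+\beta$. In particular, the orbit of a connection is $C^\alpha$-dense if and only if the connection is full.*

*Proof. Step 1: adding a form $\zeta\,dx^1$.* Let $A\in\mathcal O$, and take a chart and a trivialisation with $A_n=0$. Fix numbers $z_1,\dots,z_\ell$, and let $V_a$ be $F_{n2}=\partial_nA_2$ with $x^n$ replaced by $z_a$. Call a point *good* if the $V_a$ form a basis of $\mathfrak g$ there.

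If $\zeta$ has compact support in the good set, write $\zeta=\sum b_aV_a$. Each $V_a$ is free, by Lemmas 7(b) and 8. Adding $b_aV_a\,dx^1$ changes neither $A_n$ nor $A_2$, so we can add these terms one at a time. Thus $A+\zeta\,dx^1\in\mathcal O$.

*Step 2: finding good charts.* Suppose that $A_k$ is full, and let $\xi\neq0$ be a covector at $p\in M$. Choose paths $c_a$ from $p$ to points $q_a$, and vectors $u_a,v_a$ at $q_a$, such that the transports of the $F(u_a,v_a)$ form a basis. We may assume that $p,q_1,\dots,q_\ell$ are distinct.

Approximate the path $c_1c_1^{-1}c_2c_2^{-1}\cdots c_\ell$ in $W^{1,1}$ by a smooth immersed arc that leaves $p$ tangent to $\ker\xi$ and passes through $q_a$ with velocity $u_a$. Since $n\ge3$, general position makes the arc embedded. Parallel transport is continuous under this approximation, so the transports along the arc still form a basis.

Take a tubular neighbourhood chart in which the arc lies on the $x^n$-axis. The normal bundle has rank at least two, so we can arrange that $\partial_2=v_a$ at $q_a$ and $dx^1=\xi$ at $p$. With $z_a=x^n(q_a)$, the point $(p,k)$ is good.

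*Step 3: small changes.* Let $A\in\mathcal O$ be a full family. Apply Step 2 to a basis of covectors at each point. A partition of unity then writes any compactly supported $\beta$ as a finite sum of forms $\zeta\,dx^1$, each supported in the good set of its own chart. A compact set remains good after a $C^1$-small change of $A$. Applying Step 1 to the summands in turn, we get $A+\varepsilon\beta\in\mathcal O$ for all small $|\varepsilon|$. Since $\mathcal O$ is closed, a segment of full families that meets $\mathcal O$ lies in $\mathcal O$.

*Step 4: conclusion.* Let $\mathcal O$ be the orbit closure of the given $A$. Choose $\eta\in C_c^\infty(K,[0,1])$ equal to $1$ wherever $\beta_k\ne0$. By Lemma 2(b) there are arbitrarily small $\gamma$ such that $A_k+\tau\beta_k+\gamma$ is full for all $k$ and $\tau$. By Lemma 2(a), also $A_k+\tau\gamma$ is full for $k\in\operatorname{supp}\eta$ and $\tau\in[0,1]$. Hence the broken line through $A$, $A+\eta\gamma$ and $A+\eta\gamma+\beta$ consists of full families, and it lies in $\mathcal O$. Letting $\gamma$ tend to zero gives $A\to A+\beta$.

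Finally, by Lemma 2, the connections that are not full form a proper closed invariant set. ∎

## 3. Orbit closures in three dimensions

In this section $M$ is an oriented 3-manifold, there are no parameters, and $1/2<\alpha<1$ unless stated otherwise. Only errors $O(r)$ will be discarded. We move the difference between two connections into a flat region, and show that what accumulates there is determined by its Chern–Simons invariant.

### 3.1. Islands

**Definition 10.** An *island* is a compactly supported $\mathfrak g$-valued one-form $I$ on $\mathbb R^3$. Suppose that $A$ is flat on some open set. Take a box containing $\operatorname{supp}I$ in its interior, embed it in that set preserving orientation, and choose an $A$-parallel trivialisation over it. The resulting connection $A+I$ is an *implantation* of $I$, denoted $A\sqcup I$.

We have $\mathrm{cs}(A\sqcup I)=\mathrm{cs}(A)+\mathrm{cs}(I)$. If $A$ is full, so is $A\sqcup I$, because paths can be pushed off the support of $I$ within the flat box.

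**Lemma 11.** *If $A$ is full, any two implantations of $I$ in $A$ are related by $\leftrightarrow$.*

*Proof.* An isotopy supported where a connection is flat lifts horizontally to automorphisms that preserve the connection. By the disc theorem, an island can therefore be shrunk, carried along a path in the flat region and expanded again. Its trivialisation moves by parallel transport.

The holonomy group is $G$. Hence there is an embedded arc from the first box to the second that transports one trivialisation to the other, up to an element $g$ as close to $1$ as we wish. Shrink both implantations within their boxes so that they miss the arc.

Take tubular coordinates $(u,z)\in\mathbb R^2\times\mathbb R$ around the arc, and a trivialisation parallel along the rays from the axis. Put
$$\psi_r(u,z)=\big((1-\rho(z)\mu(|u|/r))\,u,\ z\big).$$
Here $\rho$ is a cutoff equal to $1$ near the arc, and $\mu$ is a nonincreasing cutoff equal to $1$ near $0$. Replacing $\rho$ by $\lambda\rho$ exhibits $\psi_r$ as a smooth limit of diffeomorphisms. The $du$-components of $A$ vanish on the axis, so $\psi_r^*A=A+O(r)$, all coordinates being fast.

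For small $r$ we have $A\sqcup I\to\psi_r^*A\sqcup I$. The connection $\psi_r^*A$ is flat near the arc and on the two boxes, so the island can be carried to the second box. Now let $r$ tend to $0$, and then $g$ to $1$. ∎

We write $I\approx I'$ if $A\sqcup I\leftrightarrow A\sqcup I'$ for every full $A$ that is flat on some open set. By Lemma 11, disjoint union makes the classes of islands into a commutative monoid, written additively. Orientation-preserving affine maps and constant conjugations do not change the class.

**Lemma 12.** *Let $A$ be full off a box $Q$ with coordinates $(t,y,z)$. Suppose that, in some trivialisation over $Q$, it has only a $dt$-component. Then $A\leftrightarrow A+\zeta\,dt$ for every $\zeta$ supported in the interior of $Q$.*

*Proof.* The hypotheses also hold for $A+\zeta\,dt$, so it is enough to prove $\to$. The curvature values at points outside $Q$, read in arbitrary frames, span $\mathfrak g$ and are closed under change of sign. We may therefore assume that $\zeta=bV$, where $b\ge0$ and $V\neq0$ is such a value at a point $p\notin Q$.

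*Step 1: a source near $p$.* Take oriented coordinates centred at $p$, again called $(t,y,z)$, with $F_{yt}(p)=V$. Put $\Delta=(-2,2)^2$. Let $\psi$ be a composition of three slides that equals $(h_1(t),h_2(y),0)$ on $(-1,1)\times\Delta$. We require $h_1=0$ for $t\le-\frac12$, $h_1=1$ for $t\ge\frac12$, $h_2=0$ for $y\le0$, and $h_2(1)=1$.

Let $A_\delta=\psi_\delta^*A$ as in Lemma 4(c). Then $A\to A_\delta$, and $A_\delta$ tends to $A$ as $\delta$ tends to $0$. For small $\delta$ it is full off $Q$ and equals $A$ on $Q$.

On the plane $z=0$ use the trivialisation that is parallel along the $t$-axis and along the $y$-lines. In the rescaled box $(-1,1)\times\Delta$ we then have $A_\delta=a(t,y)\,dt$, where $a$ vanishes for $y\le0$ and for $|t|\ge\frac12$. Put $v(t)=a(t,1)$ and $V_\delta=\int v\,dt$. By Taylor's formula, $\delta^{-2}V_\delta$ tends to $V$.

*Step 2: the source produces islands.* We claim that
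$$a\,dt\ \to\ \big(a+c(y,z)\,v(t)\big)\,dt\tag{1}$$
for every $c\in C_c^\infty(\Delta\cap\{y<0\},[0,1])$, with no change outside the box.

Let $\varphi_\tau$ be a smooth 1-periodic loop of compactly supported diffeomorphisms of $\Delta$, with $\varphi_0=\mathrm{id}$. Let $\rho\in C_c^\infty(-1,1)$ equal $1$ on $[-\frac12,\frac12]$. Pull back by the diffeomorphism $(t,q)\mapsto(t,\varphi_{\rho(t)t/r}(q))$ and apply Lemma 4(a). This gives
$$a\,dt\to\Big(\int_0^1a\circ\varphi_\tau\,d\tau\Big)dt .$$
A loop may spend almost all its time at finitely many given diffeomorphisms. So we reach $a'dt$ for every $a'$ in the $C^\infty$-closed convex hull $\mathcal C$ of the functions $a\circ\varphi$, where $\varphi$ is compactly isotopic to the identity.

Let $E\subset\Delta\cap\{y<0\}$ be a finite union of disjoint closed discs, and join them to the point $(1,0)$ by a tree. There are such diffeomorphisms $\varphi$ that are supported arbitrarily close to $E$ and the tree, and that map $E$ arbitrarily close to $(1,0)$. The functions $a\circ\varphi$ then approach $a+1_Ev$ in $L^1(\Delta)$, uniformly in $t$ and with all $t$-derivatives. Convex combinations of the $1_E$ approximate $c$ in $L^1$. Hence some sequence $a_m\in\mathcal C$ converges to $a+cv$ in this sense, with differences supported in a fixed compact subset of $\Delta$.

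For small $w\in\mathbb R^2$, let $T_w$ be a smooth family of compactly supported diffeomorphisms, with $T_0=\mathrm{id}$, equal to translation by $w$ near that subset. Averaging $a'\circ T_w$ against a mollifier in $w$ preserves $\mathcal C$, and it turns the above convergence into smooth convergence. So the mollifications of $a+cv$ lie in $\mathcal C$, and so does their limit $a+cv$. This proves (1).

*Step 3: filling the gaps.* Apply a staircase in $t$ supported in $Q$. Near $\operatorname{supp}b$, the new connection vanishes on the gaps. Identify the cross-section of $Q$ with a rectangle in $\Delta\cap\{y<0\}$. For small $r$ and each integer $m$, use (1) with $c=r\delta^{-2}b(mr,\cdot)$. By Lemma 11, move the resulting island into the $m$-th gap, rescaling $t$ affinely. The source is restored after each move.

In total we have added $\delta^{-2}b\,\tilde v(t/r)\,dt+O(r)$, where $\tilde v$ is periodic with mean $V_\delta$. Lemma 4(b) and (a) give $A\to A_\delta+b\,\delta^{-2}V_\delta\,dt$. Let $\delta$ tend to $0$. ∎

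### 3.2. Words

Let $\Sigma$ be a closed square with coordinates $(x,y)$. Consider a box $\Sigma\times[z_0,z_1]$ in $M$, which we call a *slab*. All connections below are full off the slab and flat on some open set outside it. In a trivialisation with $A_z=0$, a connection on the slab is a path of *states* $p(z)\in\Omega^1(\Sigma,\mathfrak g)$.

A *letter* is a smooth path in $\Omega^1(\Sigma,\mathfrak g)$ that starts at $0$ and is stationary near both ends. It is *closed* if it ends at $0$. Its support is the closure of the set of points of $\Sigma$ where it is not identically zero. Given an initial state, a *word* $w_1\cdots w_N$ is the path obtained by adding the letters to the current state in successive $z$-intervals, with pauses between them.

Let $\mathcal X$ and $\mathcal Y$ be the spaces of forms $\zeta\,dx$ and $\zeta\,dy$, respectively, supported in the interior of $\Sigma$. An element $u$ of either space also denotes the straight letter from $0$ to $u$, and $u^{-1}$ denotes the letter $-u$. The following two rules hold up to $\leftrightarrow$.

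**(R1)** A letter supported in the interior of $\Sigma$ commutes with any letter of disjoint support. The two may also be performed simultaneously.

To see this, reparametrise $z$ over the support of the first letter, and cut off the reparametrisation where both letters vanish.

**(R2)** If $u,u'$ both lie in $\mathcal X$, or both in $\mathcal Y$, then $uu'$ may be replaced by the letter $u+u'$.

Indeed, during letters of $\mathcal X$ the $dy$-component is independent of $z$. A $z$-independent change of trivialisation removes it, and Lemma 12 applies. The case of $\mathcal Y$ is the same.

A closed word supported in the interior of $\Sigma$, with initial state $0$, is an island. The next lemma detaches closed letters that occur at any state.

**Lemma 13.** *Let $w$ be a closed letter supported in the interior of $\Sigma$, occurring in a word at the state $p$. Let $u\in\mathcal X$ agree with $p_x\,dx$ near $\operatorname{supp}w$. Let $v\in\mathcal Y$ agree with $p_y\,dy$ near $\operatorname{supp}w\cup\operatorname{supp}u$. Then, up to $\leftrightarrow$, we may delete $w$ and implant the island $v\,u\,w\,u^{-1}v^{-1}$ outside the slab.*

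*Proof.* Choose $\bar u\in\mathcal X$ and $\bar v\in\mathcal Y$ with $\bar u+\bar v=p$ on a square whose interior contains the supports of $w$, $u$ and $v$. By (R1), $\bar u-u$ commutes with $w$, and $\bar v-v$ commutes with $uwu^{-1}$. Together with (R2) this gives
$$w\ \leftrightarrow\ \bar u^{-1}\bar v^{-1}\,(\bar v\,\bar u\,w\,\bar u^{-1}\bar v^{-1})\,\bar v\,\bar u\ \leftrightarrow\ \bar u^{-1}\bar v^{-1}\,(v\,u\,w\,u^{-1}v^{-1})\,\bar v\,\bar u .$$
The last bracket begins at the state $p-\bar u-\bar v$, which vanishes on the square. It is therefore an implanted island. Move it out by Lemma 11, and cancel the remaining letters by (R2). ∎

**Lemma 14.** *There are islands $R(\kappa)$, depending smoothly on $\kappa\in\mathfrak k$, such that*
$$R(0)\approx0,\qquad R(\kappa)+R(\kappa')\approx R(\kappa+\kappa'),\qquad \mathrm{cs}(R(\kappa))=-2\kappa .$$
*Every island given by a closed word in $\mathcal X\cup\mathcal Y$ is equivalent to some $R(\kappa)$.*

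*Proof.* For $u\in\mathcal X$ and $v\in\mathcal Y$, let $c(u,v)$ be the island $uvu^{-1}v^{-1}$. It has the form $\lambda(z)u+\mu(z)v$. By (R2), its reflection in $z$ is an inverse, which we denote by $-c(u,v)$. The commutators $[u,v]$ generate the kernel of $\mathcal X*\mathcal Y\to\mathcal X\times\mathcal Y$. So every closed word is equivalent to a sum of islands $\pm c(u,v)$.

*Relations pass to limits.* Suppose that $I_r\approx0$ is a sum of a fixed number of islands $\pm c(u_r,v_r)$. Suppose also that, after gauge transformations as in Lemma 4, each term converges in $C^\alpha$ to some $\pm c(u,v)$. Let $I$ be the sum of the limits. Then $A\to A\sqcup I$ for every full $A$ that is flat somewhere. By reflection, also $A\to A\sqcup(-I)$. Applying the latter to $A\sqcup I$ gives $A\sqcup I\to A$. Hence $I\approx0$.

*Biadditivity.* By (R1), $c(u,v)\approx0$ if $u$ and $v$ have disjoint supports. Now let $u,u'\in\mathcal X$ have disjoint supports. Write $v=v_1+v_2$, with $v_1$ supported away from $u'$ and $v_2$ supported away from $u$. Both $u$ and $v_1$ commute with both $u'$ and $v_2$, so
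$$c(u+u',v)\approx c(u,v_1)+c(u',v_2)\approx c(u,v)+c(u',v).$$
For arbitrary $u,u'$, apply this to $\chi_1(x/r)u$ and $\chi_2(x/r)u'$, where $\chi_1,\chi_2$ are periodic with mean one and disjoint supports. Then pass to the limit using Lemma 4(a). Additivity in $v$ is proved in the same way.

*Elementary crossings.* Let $\chi$ be periodic with mean one and supported in $J+\mathbb Z$. Let $\eta\in C_c^\infty(J^2)$ be symmetric in $x,y$ and equal to $1$ near $J^2\cap\operatorname{supp}\chi(x)\chi(y)$. For $U,V\in\mathfrak g$ put
$$C(U,V)=c\big(\eta\,\chi(x)\,U\,dx,\ \eta\,\chi(y)\,V\,dy\big).$$
By biadditivity, $C(sU,V)\approx C(U,sV)$ for rational $s$, and hence in the limit for real $s$. So $C$ defines an additive map on $\mathfrak g\otimes\mathfrak g$. It is invariant under $G$ by Lemma 11. It is symmetric, because the rotation $(x,y,z)\mapsto(y,x,-z)$ takes $C(U,V)$ to $C(V,U)$. Thus it descends to $\mathfrak k$.

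Choose a basis $\langle U_a,V_a\rangle$ of $\mathfrak k$, and let $R(\kappa)$ be the disjoint union of the $C(\kappa^aU_a,V_a)$. Its class is the image of $\kappa$ under the map just defined. The curve $(\lambda,\mu)$ bounds the unit square, so
$$\mathrm{cs}(C(U,V))=-\langle U,V\rangle\int(\lambda\mu'-\mu\lambda')\,dz=-2\langle U,V\rangle .$$

*General commutators.* Let $u=U(x,y)\,dx$ and $v=V(x,y)\,dy$. Put $\hat x=x+r\sigma(x/r)$ and $\hat y=y+r\sigma(y/r)$, and set
$$u_r=\chi(x/r)\,U(\hat x,\hat y)\,dx,\qquad v_r=\chi(y/r)\,V(\hat x,\hat y)\,dy .$$
Take $x$ and $y$ fast. The sum of the two gauge parameters from Lemma 4(a) transforms $c(u_r,v_r)$ into $c(u,v)+O(r)$.

The supports of $u_r$ and $v_r$ meet only in the squares $r(J+i)\times r(J+j)$. There $U(\hat x,\hat y)$ and $V(\hat x,\hat y)$ are constants $U_{ij}$ and $V_{ij}$. By biadditivity and rescaling,
$$c(u_r,v_r)\approx\sum_{i,j}C(rU_{ij},rV_{ij})\approx R\Big(\sum_{i,j}r^2\langle U_{ij},V_{ij}\rangle\Big).$$
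In the limit, $c(u,v)\approx R\big(\int\langle U,V\rangle\,dx\,dy\big)$. ∎

### 3.3. The Chern–Simons level sets

**Proposition 15.** *Let $A$ be full off a box $Q$ and flat on an open set outside $Q$. Let $\beta=\zeta\,dx$ be supported in the interior of $Q$. Then $A\to(A+\beta)\sqcup R(\kappa)$ for some $\kappa\in\mathfrak k$.*

*Proof.* Put $A'=A+\beta$ and trivialise so that $A_z=A'_z=0$. Choose a slab $\Sigma\times[0,1]$ in the interior of $Q$, and a closed square $\Sigma_0$ in the interior of $\Sigma$, such that $\operatorname{supp}\beta\subset\Sigma_0\times(0,1)$. Let $1/r$ be an integer, and let all coordinates be fast.

*Step 1: writing $A$ and $A'$ as words.* Take a partition of unity $\rho_1,\dots,\rho_5$ on the plane, with $m$-th derivatives bounded by $C_mr^{-m}$. We require that $\rho_5$ vanish near $\Sigma_0$. We also require that each other $\rho_i$ be supported in at most $Cr^{-2}$ disjoint squares of side less than $2r$, lying in a fixed compact subset of the interior of $\Sigma$.

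Let $\lambda_1,\dots,\lambda_5$ rise smoothly from $0$ to $1$ in five successive disjoint subintervals of $(0,1)$. Define
$$h(x,y,z)=r\Big(m+\sum_i\rho_i(x,y)\,\lambda_i(z/r-m)\Big),\qquad mr\le z\le(m+1)r .$$
The map $z\mapsto h$ extends from the slab to a slide $\psi$ supported in $Q$, with $s=O(r)$. Since there is no $dz$-component, $\psi^*A=A+O(r)$ and $\psi^*A'=A'+O(r)$.

On the slab both pullbacks are words, with letters indexed by $(m,i)$ and supported in $\operatorname{supp}\rho_i$. The letters with $i=5$ are the same in the two words.

If a letter $w$ ends at $u+v$, with $u\in\mathcal X$ and $v\in\mathcal Y$, put $[w]=uv$. Define $A_r$ and $A'_r$ by replacing each letter $w$ with $i\le4$ by $[w]$, in the same $z$-interval. Then $A'_r=A'+O(r)$.

*Step 2: $A\to A_r\sqcup E_r$ with $\|E_r\|_{C^\alpha}\le Cr^{1-\alpha}$.* By (R1), split each letter of $\psi^*A$ with $i\le4$ into letters supported in single small squares. There are at most $Cr^{-3}$ of these in total. For each such $w$, rule (R2) gives $w\leftrightarrow(w[w]^{-1})\,[w]$. Remove the closed factor $w[w]^{-1}$ by Lemma 13. The remaining letters recombine into $A_r$.

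When applying Lemma 13, use a $z$-independent trivialisation in which the current state vanishes at the centre of the small square. These changes of trivialisation can be taken in a $C^\infty$-bounded family, and they preserve $\mathcal X$ and $\mathcal Y$. Obtain $u$ and $v$ by cutting off the state at scale $r$. After an affine change of $z$, the extracted island is supported in a cube of side $Cr$, is bounded by $Cr$, and has first derivatives bounded by $C$.

After shrinking by a factor independent of $r$, these $Cr^{-3}$ cubes fit disjointly into a fixed flat box. The union $E_r$ of the islands is bounded by $Cr$ and has bounded first derivatives. This gives the estimate.

*Step 3: $A_r\leftrightarrow A'_r\sqcup R(\kappa_r)$ for some $\kappa_r$.* By (R2), split each straight letter of $A'_r$ into the corresponding letter of $A_r$ and an extra letter. The extra letters are the components of the increments of $\psi^*\beta$. They are supported in $\Sigma_0$. Those in $\mathcal X$ sum to zero, and so do those in $\mathcal Y$.

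Move all the extra letters to the beginning of the word, with those in $\mathcal X$ first, so that they cancel. They pass the letters with $i=5$ by (R1), and they pass letters of their own type by (R2). Exchanging two letters of opposite types creates a commutator, which Lemma 13 removes as an island given by a closed word in $\mathcal X\cup\mathcal Y$. By Lemma 14 these islands add up to some $R(-\kappa_r)$. Performing the same moves in the presence of an additional $R(\kappa_r)$ gives the claim.

*Step 4: the limit.* We have shown that $A\to A'_r\sqcup R(\kappa_r)\sqcup E_r$. Since $\mathrm{cs}$ is invariant and continuous,
$$\mathrm{cs}(A)=\mathrm{cs}(A'_r)-2\kappa_r+\mathrm{cs}(E_r).$$
Hence $\kappa_r$ converges, and we may let $r$ tend to $0$. ∎

**Theorem 16.** *Let $A$ be a full connection on a closed oriented connected 3-manifold. For $\alpha\le1/2$, its $\mathrm{Aut}_0(P)$-orbit is $C^\alpha$-dense in the space of all connections. For $1/2<\alpha<1$, the closure of the orbit is*
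$$\{A':\ \mathrm{cs}(A')=\mathrm{cs}(A)\}.$$

*Proof.* Let $1/2<\alpha<1$. The closure is contained in the level set by Section 1.2. Conversely, let $\mathrm{cs}(A')=\mathrm{cs}(A)$.

Apply Lemma 4(c) with a map $\psi$ that vanishes near the origin. It shows that every connection is a limit of connections in its own orbit closure that are flat on a ball. These have the same value of $\mathrm{cs}$. By Lemma 2(a), we may thus assume that $A$ and $A'$ are each flat on a ball. After applying an element of $\mathrm{Aut}_0(P)$ to $A'$, we may assume that they are equal and flat near a closed cube $Q_0$. Then $A$ is full off $Q_0$.

By Lemma 2(b), choose a small form $\gamma=\zeta\,dt$, supported in the interior of $Q_0$, that makes $A+\gamma$ full on $Q_0$. As an island it has $\mathrm{cs}(\gamma)=0$. Lemma 12 gives $A\to A+\gamma$.

Write $A'-A$ as a finite sum of forms $\zeta\,dx$, each supported in the interior of a box disjoint from $Q_0$. Repeated use of Proposition 15 and Lemma 14 gives
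$$A\to(A'+\gamma)\sqcup R(\kappa).$$
Comparing values of $\mathrm{cs}$ shows that $\kappa=0$. Hence $A\to A'+\gamma$, and we let $\gamma$ tend to zero.

It remains to prove density for $\alpha=1/2$. By the first part, it suffices to find islands in a fixed box with any prescribed value of $\mathrm{cs}$ and arbitrarily small $C^{1/2}$-norm. For a nonzero bump function $\rho$, put
$$\theta_N^\pm=\rho\,N^{-1/2}\sum_{m=1}^N2^{-m/2}\big(\cos(2^mz)\,dx\pm\sin(2^mz)\,dy\big).$$
The usual estimate for Weierstrass sums gives $\|\theta^\pm_N\|_{C^{1/2}}\le CN^{-1/2}$. The diagonal terms of $\int\theta_N^\pm\wedge d\theta_N^\pm$ add up to $\mp\int\rho^2$. The other terms contribute at most $C/N$, because the Fourier transform of $\rho^2$ decays rapidly.

Now $\mathrm{cs}(U\theta)=\langle U,U\rangle\int\theta\wedge d\theta$ for $U\in\mathfrak g$, and the elements $\langle U,U\rangle$ span $\mathfrak k$. Disjoint unions of $\dim\mathfrak k$ such islands, with bounded $U$, do what is required. ∎

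**Theorem 17.** *On a closed oriented connected 3-manifold, every $\mathrm{Aut}_0(P)$-invariant real function on connections that is $C^\alpha$-continuous for some $\alpha<1$ is a function of $\mathrm{cs}$. In the setting of Section 1.3, it is a function of the Palatini action and the exotic action.*

*Proof.* Every nonempty level set contains a full connection: flatten a ball and implant $\gamma$, as in the preceding proof. By Theorem 16, the orbit closure of this connection contains the level set. ∎

**Remark 18.** Theorem 17 covers functions that are continuous in a Sobolev norm $H^s$ with $s<1$. It fails for $C^1$. Let $q$ be a nondegenerate invariant form on one of the algebras of Section 1.3, and put $F^i=\frac12\epsilon^{ijk}F_{jk}$. Then $\int|\det q(F^i,F^j)|^{1/4}d^3x$ is invariant and $C^1$-continuous. It is positive on some islands, but it vanishes on unions of islands $U\theta$, which realise every value of $\mathrm{cs}$.

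## 4. Gravity and BF theory

In this section we return to the setting of Section 1.3 and answer the questions raised in the Introduction.

### 4.1. Nondegenerate gauges

For a BF configuration $A$, write $e(A)$ for its triad, and let
$$\mathcal N(A)=\{g\in\mathcal G:\ e(g^*A)\in\mathcal T\}$$
be the space of nondegenerate gauges. The spaces $\mathcal G$ and $\mathcal T$ carry the $C^\infty$ topology.

**Theorem 19.** *Let $A$ be a full BF configuration, for any value of $\Lambda$. Then the map*
$$\mathcal N(A)\longrightarrow\mathcal G\times\mathcal T,\qquad g\longmapsto\big(g,\,e(g^*A)\big),$$
*is a weak homotopy equivalence. In particular:*

(a) *$A$ is gauge equivalent to a nondegenerate configuration.*

(b) *Two nondegenerate gauges are joined by a path of nondegenerate gauges if and only if they are homotopic in $\mathcal G$ and their triads are homotopic in $\mathcal T$.*

*Proof.* Let $(g_k,e_k)$ be a family in $\mathcal G\times\mathcal T$ over a closed disc, with $e_k=e(g_k^*A)$ on the boundary. We must deform it, relative to the boundary, until this equation holds everywhere. Since $\mathcal N(A)$ is open in $\mathcal G$, we may assume that the family is smooth and that the equation holds near the boundary.

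Let $K$ be the open disc. Put $A_k=g_k^*A$ and $\beta_k=e_k-e(A_k)$. Theorem 9 gives isotopies $\Phi_k^\tau$ of $P$, for $\tau\in[0,1]$, that start at the identity and are trivial for $k$ near the boundary, such that
$$e'_k=e\big((\Phi_k^1)^*A_k\big)$$
is uniformly as close to $e_k$ as we wish. The segment from $e_k$ to $e'_k$ then lies in $\mathcal T$. This is the first part of the deformation.

Lift the underlying isotopies of $M$ to isotopies $\Psi_k^\tau$ of $P_H$, using an auxiliary connection, and let them act on $P$. Then $\Phi_k^\tau(\Psi_k^\tau)^{-1}\in\mathcal G$. Moreover $\Psi_k^\tau$ preserves $\mathcal T$ and commutes with $A\mapsto e(A)$. The second part of the deformation is
$$\tau\longmapsto\Big(g_k\,\Phi_k^\tau(\Psi_k^\tau)^{-1},\ \big((\Psi_k^\tau)^{-1}\big)^*e'_k\Big).$$
It is constant near the boundary, and at $\tau=1$ it satisfies the required equation. ∎

**Remark 20.** The same factorisation of $\Phi$, combined with Theorem 16, shows more. Up to diffeomorphisms and Lorentz transformations, the nondegenerate members of one full gauge orbit approximate every configuration of gravity in $C^{1/2}$. They approximate it in every $C^\alpha$, $\alpha<1$, exactly when the two actions take the same values on both.

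The proof of Theorem 19 uses only Theorem 9. It therefore applies in every dimension $n\geq3$ to any closed subgroup $H\subset G$ with $\dim G/H=n$. A full connection on $P_H\times_HG$ is gauge equivalent to a Cartan connection if and only if $TM\cong P_H\times_H\mathfrak g/\mathfrak h$.

**Remark 21.** These are off-shell statements, and we make no claim about the functional integral itself. Solutions of the field equations are flat, and Theorem 19 can fail for them. For example, if $\Lambda=0$, no solution on $S^3$ has a nondegenerate gauge, since $S^3$ does not immerse in $\mathbb R^3$.

However, by Lemma 2(b), every solution has $C^\infty$-small perturbations, supported in any given ball, that are full. Each of these is gauge equivalent to a nondegenerate configuration that solves the vacuum equations outside the ball.

### 4.2. A closer look at vanishing cosmological constant

For $\Lambda=0$, the additional symmetry of BF theory is the shift $e\mapsto e+d_\omega\tau$. When the spin connection is full, we can identify the exceptional configurations exactly.

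**Proposition 22.** *Let $\omega$ be a full connection on $P_H$, and let $e\in\Omega^1(M,\mathcal W)$. There is a section $\tau$ of $\mathcal W$ such that $e+d_\omega\tau$ is invertible if and only if $e$ is not $d_\omega$-exact.*

*Proof.* The holonomy algebra of $\omega+e$ projects onto $\mathfrak h$. Its intersection with $W$ is an $\mathfrak h$-submodule, hence is $0$ or $W$.

If the intersection is $0$, Whitehead's lemma shows that the holonomy algebra fixes a unique point of the affine space $W$. The holonomy group normalises its Lie algebra, so it fixes the same point. The affine bundle then has a parallel section, which means that $e$ is $d_\omega$-exact.

So if $e$ is not exact, $\omega+e$ is full and Theorem 19 applies. Every gauge transformation is a shift followed by a Lorentz transformation, and the latter preserves nondegeneracy. Hence a shift suffices.

Conversely, we show that no form $d_\omega\tau$ is invertible. Let $(\,,)$ denote the metric of $\mathcal W$. At a maximum of $(\tau,\tau)$ we have $(\tau,d_\omega\tau)=0$. Invertibility would force $\tau=0$ there. The Hessian would then be $2(d_\omega\tau,d_\omega\tau)$, which has a positive direction. This contradicts maximality. ∎
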